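\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\par\bigskip{\bf #1}\par\medskip}

\begin{document}

\title{OPTIMAL BAND FRACTION IN SERIAL STUB AND LOOP STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far the gaps produced by geometric scattering can be removed by design. Consider $N$ stubs or loops in series, with arbitrary lengths, spacings and Aharonov-Bohm fluxes. We prove that, up to explicit errors, the transmission is exponentially small in $N$ outside a fraction $(2/\pi)\arccos(1/3)\approx0.7837$ of any wide window of wave vectors. No periodicity, commensurability or randomness is assumed. The constant is the best possible, and we find all periodic stub and loop structures that attain it. Without flux the optimum is isolated: one defect per period, however long the period, lowers the band fraction by at least $1/200$. We also obtain the optimal constant for junctions of any higher degree.
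\end{abstract}

\newpage

A clean, narrow conductor at low temperature carries electrons as a single mode waveguide carries microwaves. Its conductance is proportional to the transmission coefficient $T(k)$ at the Fermi wave vector and can be controlled through its shape. Side branches (stubs) and rings (loops) are the simplest control elements. They have been proposed as transistors and filters, and they are well described by networks of one dimensional wires [1,2].

Deo and Jayannavar [3] studied such elements in series. They found that a few identical, equally spaced stubs or loops already open wide gaps at all energies, whereas potential barriers become transparent at high energy. They also showed that a defect can reshape the bands, and proposed band tailoring on this basis. Gap opening by attached graphs was later analyzed rigorously [4,5], and finite periodic arrays with general scale invariant couplings have recently been solved [6]. Band and Berkolaiko [7] showed that the bands of a periodic network fill a definite fraction of the $k$ axis. For rationally independent lengths this fraction does not depend on the lengths, and with one stub per period it is about $0.64$. They raised the problem of bounding the sizes of bands and finding the lengths that attain the bounds.

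These results rely on periodicity, and they do not say how much of the axis can be made to conduct when every element is chosen freely. Logarithmic sum rules of the Bode-Fano type [8] show that there must be attenuation somewhere, but do not determine how narrowly it can be concentrated. The closest sharp results concern infinite tight binding chains. Deift and Simon [9] and Poltoratski and Remling [10] bounded the measure of the absolutely continuous spectrum of such a chain, and Shamis and Sodin [11] derived the bound from P\'olya's inequality for polynomials. The transfer matrix of a network with arbitrary lengths has poles and contains any number of incommensurate frequencies, so that argument is not available.

In this paper we solve the problem for single channel networks. A \emph{serial structure} consists of $N$ elements between two ideal leads, with elements $j$ and $j+1$ joined by one wire of length $l_j>0$. An element may be any finite network, provided that the wire from the left enters it at a junction of at least $d\ge3$ segments (counting that wire). For stubs and loops $d=3$. The potential is zero. At junctions the wave function is continuous and its outward covariant derivatives sum to zero. A dead end is either a hard wall ($\psi=0$) or free ($\psi'=0$), and the fluxes are arbitrary. Let $l_0$ be the shortest length in the structure, and put
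\begin{equation}
p_d=\frac2\pi\arccos\Big(1-\frac2d\Big),\qquad
\delta(\gamma)=\Big[\gamma\Big(1+\frac1{36}\ln\frac1\gamma\Big)\Big]^{1/2},\quad \delta(0)=0 .
\end{equation}
For $0<\gamma\le1$ let $E_\gamma=\{k: T(k)\ge e^{-\gamma N}\}$. Our main result is that \emph{for every serial structure and every interval $I$ with $Q=|I|\,l_0\ge3$,}
\begin{equation}
\frac{|E_\gamma\cap I|}{|I|}\;\le\; p_d+\delta(\gamma)+\frac{5\ln^2Q}{Q},
\label{main}
\end{equation}
\emph{and $p_d$ cannot be replaced by a smaller number.} The bound does not depend on the position of the window or on the ratios of the lengths.

For structures made of stubs and loops we can say more. Call an element \emph{regular} if it is a free ended stub or a flux free loop, and if the stub or the two arms have the same length as both adjoining wires. An integer number of flux quanta counts as zero flux. Every other element is a \emph{defect}, except that the two end elements of a finite structure are not counted. Write $\rho(E)=\limsup_{|I|\to\infty}|E\cap I|/|I|$. We show that \emph{the bands $E_{\rm b}$ of an infinite periodic structure, with any number of stubs and loops per period, satisfy $\rho(E_{\rm b})\le p_3$, with equality if and only if there is no defect.} In the absence of flux we have, in addition,
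\begin{align}
\rho(E_{\rm b})&\le p_3-\frac1{200} &&\text{(periodic, with a defect),}\label{iso}\\
\rho(E_\gamma)&\le p_3-\frac{\nu}{400}+\delta(2\gamma) &&\text{(finite, $\nu N$ defects, $\gamma\le\tfrac12$).}\label{stab}
\end{align}

The derivation has two steps. First we show that on $E_\gamma$ the reflection amplitudes seen to the right and to the left of a typical point are, on average, complex conjugates. This is a finite size form of the reflectionless property of Kotani [12] and Remling [13]. We obtain it from the conformal invariance of the Dirichlet integral, a device applied to products of $SU(1,1)$ matrices by Suragan [14]. Then we show that the immediate reflection at a junction prevents this property from holding on too large a set. The test function used there is modelled on the classical treatment of analytic capacity [15,16].

\head{TRANSMISSION IN ARBITRARY SERIAL STRUCTURES}

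A wave arriving at a junction of $n$ segments is reflected with amplitude $2/n-1$ and enters each other segment with amplitude $2/n$. A dead end reflects it with amplitude $\sigma=-1$ (hard wall) or $\sigma=1$ (free). For any piece of the structure these amplitudes form a constant unitary matrix with blocks $S_0,\dots,S_3$, and the scattering matrix of the piece is the sum over paths [17]
\begin{equation}
S(k)=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix}=S_0+S_1Z(1-S_3Z)^{-1}S_2 .
\label{path}
\end{equation}
Here $Z$ is diagonal. Its entry for a directed segment of length $L$ is $e^{ikL}$ times a magnetic phase. For $\Im k=\eta>0$ we have $\|Z\|\le e^{-\eta l_0}$, so propagation only removes current and $S$ is analytic with $\|S\|\le1$. This is also true of semi-infinite pieces. For a finite piece $S$ is meromorphic in $k$, and it is regular and unitary on the real axis. If $T$ vanishes identically there is nothing to prove. Otherwise its real zeros are isolated and we disregard them.

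Place cut $j$ just to the left of the entrance of element $j$. Let $f_j$ and $g_j$ be the reflection amplitudes of everything to the right and to the left of this cut. Thus $g_1=0$ and, for real $k$, $T=1-|f_1|^2$. At any cut let $w$ be the ratio of the left moving to the right moving amplitude of a solution. For $i<j$,
\begin{equation}
w_i=M_{ij}(w_j),\qquad M_{ij}(w)=r+\frac{tt'w}{1-r'w},
\label{mob}
\end{equation}
with the amplitudes of the piece between the two cuts. For $\eta>0$ this map sends the unit disc into itself, since $S$ is a contraction. For real $k$ it is an automorphism of the disc, and so commutes with $w\mapsto1/\bar w$. The solutions that are outgoing on the right and on the left have $w_j=f_j$ and $w_j=1/g_j$ respectively. Hence
\begin{equation}
f_i=M_{ij}(f_j),\qquad \bar g_i=M_{ij}(\bar g_j)\qquad(k\text{ real}).
\label{carry}
\end{equation}

Put $a=1-2/d$ and $s=\tan(\frac12\arcsin a)$, and introduce
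\begin{equation}
h(w)=-\frac{w+s}{1+sw},\qquad \Delta_j=h(f_j)-h(\bar g_j).
\end{equation}
The map $h$ is an automorphism of the disc and is its own inverse. It decreases on $[-1,1]$, with $h(-a)=s$ and $h(0)=-s$.

We average over $k$ with the Lorentzian weight attached to a point $z=\kappa+i\eta$,
\begin{equation}
\av{F}=\frac1\pi\int_{-\infty}^{\infty}\frac{\eta\,F(k)\,dk}{(k-\kappa)^2+\eta^2},\qquad \omega_z(E)=\av{1_E}.
\end{equation}
Then $\av F=F(z)$ when $F$ is bounded and analytic in the upper half plane. The same holds for an analytic $F$ with values in a quadrant, because on mapping the half plane onto the disc such a function belongs to the Hardy class $H^1$ [18].

We claim that for every bounded measurable function $\phi(k)$,
\begin{equation}
\sum_{j=1}^N|\av{\phi\Delta_j}|^2\le\coth(\eta l_0)\,\av{|\phi|^2\ln(1/T)} .
\label{bessel}
\end{equation}
To prove this, consider for functions $u=\sum u^{(n)}w^n$ on the disc the Dirichlet product
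\[
(u,v)=\frac1\pi\int_{|w|<1}u'\,\overline{v'}\,d^2w=\sum_{n\ge1}n\,u^{(n)}\overline{v^{(n)}} .
\]
The integral shows that it is unchanged when both functions are composed with the same automorphism. The series and the Schwarz inequality give
\begin{equation}
|u(f_1)-u(0)|^2\le(u,u)\sum_{n\ge1}\frac{|f_1|^{2n}}n=(u,u)\ln\frac1T .
\label{eval}
\end{equation}
For real $k$ set $u_j=h\circ M_{1j}^{-1}$, where $M_{11}$ is the identity. By eqn.~(\ref{carry}), $\Delta_j=u_j(f_1)-u_j(0)$. Each $u_j$ is an automorphism, and $u_i=(h\circ M_{ij}\circ h)\circ u_j$. Invariance therefore gives
\begin{equation}
(u_j,u_j)=1,\qquad (u_i,u_j)=(h\circ M_{ij}\circ h)'(0)\quad(i<j).
\label{gram}
\end{equation}

For later use we allow extra phase factors $\theta_j(k)$, $|\theta_j|=1$. Apply eqn.~(\ref{eval}) to $u=\sum x_j\theta_ju_j$ with constants $x_j$, and use the Schwarz inequality in $k$. This yields
\[
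\Big|\sum_jx_j\av{\phi\theta_j\Delta_j}\Big|^2\le\av{|\phi|^2\ln(1/T)}\sum_{i,j}x_i\bar x_j\Gamma_{ij},
\qquad\Gamma_{ij}=\av{\theta_i\bar\theta_j(u_i,u_j)} .
\]
Since the $x_j$ are arbitrary,
\begin{equation}
\sum_j|\av{\phi\theta_j\Delta_j}|^2\le\|\Gamma\|\,\av{|\phi|^2\ln(1/T)} ,
\label{bessel2}
\end{equation}
where the indices may run over any set of cuts.

Now take $\theta_j=1$. The last expression in eqn.~(\ref{gram}) is bounded and analytic in $k$, so $\Gamma_{ij}$ is its value at $k=z$. There $M_{ij}$ is a composition of the maps of the elements and of $j-i$ maps $w\mapsto e^{2izl_n}w$ belonging to the wires. By the Schwarz-Pick lemma the former do not expand the hyperbolic metric $|dw|/(1-|w|^2)$. Each of the latter multiplies it by at most $e^{-2\eta l_0}$. Thus $|\Gamma_{ij}|\le e^{-2\eta l_0|i-j|}$. Summing along a row of the Hermitian matrix $\Gamma$ gives $\|\Gamma\|\le\coth(\eta l_0)$, which proves eqn.~(\ref{bessel}).

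\head{BOUND ON THE TRANSMITTING FRACTION}

We need the following fact about analytic functions. \emph{Let $H$ be analytic in the upper half plane with $|H|\le1$, let $E$ be a measurable subset of the real axis, and let $0\le\gamma\le1$. If}
\begin{equation}
\av{\phi\Re H}^2\le\tfrac5{16}\,\gamma\av{\phi^2}
\label{hyp}
\end{equation}
\emph{for all bounded real $\phi$ vanishing outside $E$, then}
\begin{equation}
\omega_z(E)\le1-\frac4\pi\arctan\Re H(z)+\delta(\gamma).
\label{ext}
\end{equation}

It is enough to treat $\gamma>0$. Write $\omega_z(E)=1-2\beta/\pi$ and $\Re H(z)=\tan(\beta_0/2)$. We must show that $2(\beta_0-\beta)\le\pi\delta(\gamma)$, so we may assume $0\le\beta<\beta_0\le\pi/2$. Let $W$ be the zero free analytic function with $|W(z)|=1$ whose argument at each point $\zeta$ is $\frac\pi2\omega_\zeta(E^c)$. Then $W(z)=e^{i\beta}$. Its boundary values are $e^v$ on $E$ and $ie^v$ on $E^c$, with $v(k)$ real. Put
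\[
\Psi=W+W^{-1}+2 .
\]
On $E$ we have $\Psi=2+2\cosh v$, and on $E^c$ we have $|\Psi|=2\cosh v$. Both $W$ and $W^{-1}$ take values in a quadrant. Averaging their imaginary parts gives $\av{1_{E^c}e^{\pm v}}=\sin\beta$, so that $\av{1_{E^c}|\Psi|}=2\sin\beta$. The product $\Psi H$ is in $H^1$, and the real part of $\av{\Psi H}=\Psi(z)H(z)$ gives
\begin{equation}
\av{1_E\Psi\Re H}\ge2(1+\cos\beta)\tan\frac{\beta_0}2-2\sin\beta\ge2(\beta_0-\beta).
\label{low}
\end{equation}
In the last step we used that the middle expression vanishes at $\beta=\beta_0$ and has derivative $-2\cos(\beta-\beta_0/2)/\cos(\beta_0/2)\le-2$ on $[0,\beta_0]$.

To use eqn.~(\ref{hyp}) we truncate $\Psi$. If $\beta=0$ then $v=0$. Otherwise $W^2$ maps the upper half plane into itself and has real boundary values. Composing it with bounded harmonic functions shows that these values are distributed, under $\omega_z$, with the Lorentzian weight attached to $e^{2i\beta}$. Hence $v$ has on $E$ the density
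\[
\frac{\sin2\beta}{\pi(\cosh2v-\cos2\beta)}\le\frac1{2\pi\sinh^2v},
\]
and in both cases $m(y)=\omega_z(E\cap\{|v|>y\})\le e^{-y}/(3\sinh y)$. Choose $\phi=1_E\,[2+2\cosh\min(|v|,y_0)]$. Then
\begin{align*}
\av{1_E(\Psi-\phi)}&=\int_{y_0}^\infty2\sinh y\;m(y)\,dy\le\frac23e^{-y_0},\\
\av{\phi^2}&\le16+\int_0^{y_0}8(1+\cosh y)\sinh y\;m(y)\,dy\le\frac{58+4y_0}3 .
\end{align*}
With $y_0=\frac12\ln(1/\gamma)$, eqns.~(\ref{hyp}) and (\ref{low}) give
\[
2(\beta_0-\beta)\le\sqrt\gamma\,\Big[\frac23+\Big(\frac{145+5\ln(1/\gamma)}{24}\Big)^{1/2}\Big].
\]
Since $(x+y)^2\le5x^2+\frac54y^2$, the square of the bracket is at most $9.78+0.27\ln(1/\gamma)$. This is less than $\pi^2[1+\frac1{36}\ln(1/\gamma)]$, and eqn.~(\ref{ext}) follows.

We return to the serial structure and take $E=E_\gamma$ and
\begin{equation}
G_j=\frac{h(f_j)-h(g_j)}2,\qquad H=\frac1N\sum_jG_j .
\end{equation}
These functions are analytic and bounded by one. On the real axis $\Re G_j=\frac12\Re\Delta_j$, because $h$ has real coefficients. Suppose that $e^{-\eta l_0}\le1/3$, so that $\coth(\eta l_0)\le5/4$. As $\ln(1/T)\le\gamma N$ on $E_\gamma$, eqn.~(\ref{bessel}) gives
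\[
\av{\phi\Re H}^2\le\frac1{4N}\sum_j|\av{\phi\Delta_j}|^2\le\tfrac5{16}\gamma\av{\phi^2},
\]
which is eqn.~(\ref{hyp}).

To estimate $G_j(z)$, replace $Z$ in eqn.~(\ref{path}) by $\xi e^{\eta l_0}Z$ with $|\xi|<1$. Then $G_j$ is analytic in $\xi$ and bounded by one. At $\xi=0$ only the immediate reflection survives, so $g_j=0$, $f_j\le-a$ and $G_j\ge s$. The Schwarz lemma at $\xi=e^{-\eta l_0}$ gives $\Re G_j(z)\ge s-2e^{-\eta l_0}$. Since $1-(4/\pi)\arctan s=p_d$, eqn.~(\ref{ext}) becomes
\begin{equation}
\omega_z(E_\gamma)\le p_d+\delta(\gamma)+\frac8\pi e^{-\eta l_0}.
\label{lor}
\end{equation}

It remains to pass from the Lorentzian to a window. For any measurable $E$, averaging over $\kappa\in I$ and exchanging the integrals gives
\begin{equation}
\frac{|E\cap I|}{|I|}\le\sup_\kappa\omega_{\kappa+i\eta}(E)+\frac2{\pi|I|}\int_0^{|I|}\arctan\frac\eta x\,dx .
\label{win}
\end{equation}
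For $|I|\ge\eta$ the integral is at most $\eta[\pi/2+\ln(|I|/\eta)]$. Take $\eta=(\ln Q)/l_0$. The last terms of eqns.~(\ref{lor}) and (\ref{win}) are then at most $3\ln^2Q/Q$ and $2\ln^2Q/Q$. This proves eqn.~(\ref{main}). For example, $\gamma=0.01$ shows that every serial structure has $T<e^{-N/100}$ on more than a tenth of each sufficiently wide window. We also note from eqn.~(\ref{win}) that $\rho(E)\le\sup_\kappa\omega_{\kappa+i\eta}(E)$ for every $\eta$.

In an infinite periodic structure one cut is enough. Let $M$ be the map (\ref{mob}) of one period starting at cut $j$. By eqn.~(\ref{carry}), $f_j$ and $\bar g_j$ are fixed points of $M$ in the closed disc for almost every real $k$. In a band $M$ is elliptic, parabolic or the identity. It is the identity only at isolated $k$, since $M(0)=r(k)$ does not vanish identically. In the other two cases it has only one fixed point in the closed disc. Therefore
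\begin{equation}
\Delta_j=0\quad\text{almost everywhere on }E_{\rm b},\text{ for every }j .
\label{refl}
\end{equation}
Eqn.~(\ref{ext}) with $H=G_j$, $\gamma=0$ and $\eta\to\infty$ gives $\rho(E_{\rm b})\le p_d$.

\head{OPTIMAL SERIAL ARRANGEMENTS OF STUBS AND LOOPS}

Let all lengths equal $L$ and put $x=kL$. Acting on $(\psi,\psi'/k)$, the transfer matrices of a flux free bundle of $d-1$ parallel arms (a loop when $d=3$) and of a free ended stub are
\[
\begin{pmatrix}\cos x&\frac{\sin x}{d-1}\\-(d-1)\sin x&\cos x\end{pmatrix},\qquad
\begin{pmatrix}1&0\\-\tan x&1\end{pmatrix}.
\]
Multiply each on both sides by the matrix $\left(\begin{smallmatrix}\cos(x/2)&\sin(x/2)\\-\sin(x/2)&\cos(x/2)\end{smallmatrix}\right)$ of half a wire. Both products have the form
\begin{equation}
\begin{pmatrix}A&B(\cos x-a)\\-B(\cos x+a)&A\end{pmatrix},\qquad A^2+B^2(\cos^2x-a^2)=1,
\label{comm}
\end{equation}
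with $A$ and $B$ real. For the bundle $B=d^2\sin x/(2d-2)$. For the stub $a=1/3$ and $B=\frac32\tan x$.

Matrices of the form (\ref{comm}) with the same $a$ commute, and their products are again of this form. For such a matrix $1/T=1+a^2B^2$. When $|\cos x|>a$ we have $B^2\le1/(\cos^2x-a^2)$, so that for every $N$
\begin{equation}
T\ge1-\frac{a^2}{\cos^2kL}\qquad(|\cos kL|>a).
\end{equation}
The set $|\cos kL|>a$ fills exactly the fraction $p_d$ of each period in $k$. Letting $N\to\infty$ and then $\gamma\to0$, $Q\to\infty$, we see that the constant in eqn.~(\ref{main}) cannot be lowered for any $d$.

In particular, the loop structure with $L/l=1$ studied in [3] has the largest possible band fraction. The same fraction is transmitted when any of its loops are replaced, even at random, by free ended stubs of length $L$.

The constant in eqn.~(\ref{main}) cannot be lowered for hard wall stubs alone either. Take spacing $1$, stub length $L=1+1/(2n)$ and $k=n\pi+x$. Half the trace of the transfer matrix of one period is
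\[
\cos k+\tfrac12\cot(kL)\sin k=(-1)^n\big[\cos x-\tfrac12\tan(xL)\sin x\big].
\]
As $n\to\infty$ the bracket tends to the half trace for free ended stubs with all lengths equal to one. In a window $0\le x\le q\pi$, with $q$ any fixed integer, the band fraction therefore tends to $p_3$. Inside the bands $T$ stays bounded away from zero as $N$ grows, so the conclusion follows as before. Over the whole axis hard wall stubs do strictly worse, as we now show.

\head{DEFECTS IN SERIAL ARRANGEMENTS}

In this section the elements are stubs and flux free loops, so $a=1/3$ and $s=3-2\sqrt2$. A defect is detected by the function
\[
D_j=\frac{h(f_j)+h(g_j)}2,\qquad |G_j|^2+|D_j|^2\le1 .
\]
As $\eta\to\infty$ we have $f_j\to-1/3$ and $g_j\to0$. Expanding $h$ about these points,
\begin{equation}
D_j=-\tfrac9{16}(1-s^2)\big[f_j+\tfrac13+\tfrac89g_j\big]+O\big(|f_j+\tfrac13|^2+|g_j|^2\big).
\label{D}
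\end{equation}
The leading terms come from the shortest paths in eqn.~(\ref{path}). The expansions are uniform in $\Re k$, since paths of $n$ or more steps contribute $O(e^{-n\eta l_0})$ and only finitely many paths have fewer steps. For an element with a neighbour on each side,
\begin{align*}
\tfrac89g_j&=-\tfrac8{27}e^{2ikl_{j-1}}+\cdots,\\
f_j+\tfrac13&=\tfrac{12}{27}\sigma e^{2ikL}-\tfrac4{27}e^{2ikl_j}+\cdots&&\text{(stub of length $L$)},\\
f_j+\tfrac13&=-\tfrac4{27}e^{2ikL}+\cdots&&\text{(loop with arms $L<L'$)},\\
f_j+\tfrac13&=\tfrac8{27}e^{2ikL}+\cdots&&\text{(loop with arms $L=L'$)}.
\end{align*}
In each line the omitted exponents exceed the smallest one displayed.

Let $\lambda_j=2\min(l_{j-1},L,l_j)$ for a stub and $\lambda_j=2\min(l_{j-1},L)$ for a loop. The coefficient of $e^{ik\lambda_j}$ in the bracket of eqn.~(\ref{D}) is an integer multiple of $4/27$. It vanishes only for a free ended stub with $l_{j-1}=L=l_j$ and for a loop with $l_{j-1}=L=L'$. In all other cases we call the element \emph{unmatched}, and we have
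\begin{equation}
e^{-ik\lambda_j}D_j\to c_j\quad(\eta\to\infty),\qquad c_j\text{ real},\quad|c_j|\ge\frac{1-s^2}{12}>0.08 .
\end{equation}
Every defect is unmatched in the structure or in its mirror image. The two have the same $T$ and the same bands.

For an unmatched element we replace $G_j$ by
\begin{equation}
H_j=\frac{G_j+\mu_j(e^{-ik\lambda_j}-e^{ik\lambda_j})D_j}{\sqrt{1+4\mu_j^2}},\qquad\mu_j=\frac{\operatorname{sgn}c_j}{10}.
\label{Hj}
\end{equation}
This function is bounded and analytic. The Schwarz inequality gives $|H_j|\le1$ on the real axis, and hence in the upper half plane. Its real part on the axis is
\begin{equation}
\Re H_j=\frac{\frac12\Re\Delta_j+\mu_j\sin(k\lambda_j)\Im\Delta_j}{\sqrt{1+4\mu_j^2}},
\label{ReH}
\end{equation}
which is still controlled by $\Delta_j$. Its limit as $\eta\to\infty$, however, is at least $(s+0.008)/\sqrt{1.04}>s+0.0045$. This gain improves eqn.~(\ref{ext}), because
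\begin{equation}
1-\frac4\pi\arctan(s+0.0045\,y)\le p_3-\frac y{200}\qquad(0\le y\le1).
\label{gain}
\end{equation}

Consider first a periodic structure with a defect $j$, oriented so that the defect is unmatched. By eqns.~(\ref{refl}) and (\ref{ReH}), $\Re H_j=0$ almost everywhere on the bands. We apply eqn.~(\ref{ext}) with $H=H_j$ and $\gamma=0$, let $\eta\to\infty$ and use eqn.~(\ref{gain}) with $y=1$. This proves eqn.~(\ref{iso}).

Next consider a finite structure with $\nu N$ defects, oriented so that at least half of them are unmatched. Put $H_j=G_j$ at the remaining cuts and $H=N^{-1}\sum H_j$. The limit of $H$ as $\eta\to\infty$ is at least $s+0.0045\,\nu/2$.

To control the second term of eqn.~(\ref{ReH}) we use eqn.~(\ref{bessel2}) on the unmatched cuts, once with $\theta_j=e^{ik\lambda_j}$ and once with $\theta_j=e^{-ik\lambda_j}$. Let $b_{ij}$ be the length of the shortest round trip between cuts $i<j$. By eqns.~(\ref{mob}) and (\ref{gram}), $(u_i,u_j)$ is $tt'$ times a bounded analytic function, so its continuation is $O(e^{-\eta b_{ij}})$. By their definition $\lambda_i$ and $\lambda_j$ both lie in $(0,b_{ij}]$, and so $|\lambda_i-\lambda_j|<b_{ij}$. Thus $\theta_i\bar\theta_j(u_i,u_j)$ continues to a bounded analytic function that tends to zero as $\eta\to\infty$. It follows that $\|\Gamma\|\to1$ uniformly in $\kappa$. For real $\phi$ vanishing outside $E_\gamma$ we obtain
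\[
|\av{\phi\Re H}|\le\Big(\frac12+\frac1{10}+o(1)\Big)\sqrt{\gamma\av{\phi^2}} .
\]
For large $\eta$ this implies eqn.~(\ref{hyp}) with $2\gamma$ in place of $\gamma$. Eqns.~(\ref{ext}) and (\ref{gain}), with $y=\nu/2$, now give eqn.~(\ref{stab}).

The loss in eqn.~(\ref{iso}) is independent of the concentration of defects, while that in eqn.~(\ref{stab}) is proportional to it. The reason is that the band fraction is lowered by every gap, however weakly the wave decays in it, whereas $E_\gamma$ excludes only wave vectors at which the decay rate exceeds $\gamma$.

\head{LOOPS IN THE PRESENCE OF FLUX}

To complete the list of optimal periodic structures we must show that flux always destroys equality. Let loop $j$ enclose $\alpha/2\pi$ flux quanta, with $\cos\alpha\ne1$. It suffices to find $\lambda>0$ for which $e^{-ik\lambda}D_j$ has a real limit $c\neq0$. Indeed, take eqn.~(\ref{Hj}) with this $\lambda$ and a small $\mu$ of the same sign as $c$. Then $H_j$ tends to $(s+\mu c)/\sqrt{1+4\mu^2}>s$, and eqns.~(\ref{ext}), (\ref{refl}) and (\ref{ReH}) give $\rho(E_{\rm b})<p_3$.

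The leading term of $g_j$ does not depend on the flux. If the arms are unequal, the shortest path that enters the loop and returns does not encircle the flux, and the previous calculation applies. If both arms have length $L$, two paths go out and back along one arm and two go around the loop. Their sum gives
\begin{equation}
f_j+\tfrac13=\tfrac8{27}(2\cos\alpha-1)\,e^{2ikL}+\cdots .
\end{equation}
This term can cancel the leading term $-\frac8{27}e^{2ikl_{j-1}}$ of $\frac89g_j$ only if $\cos\alpha=1$. So the required $\lambda$ exists whenever the term is present.

It is absent when $\cos\alpha=1/2$, and then we need the next order. In the basis of the two arms the entrance amplitudes are ${\bf e}=\frac23(1,1)^{\rm T}$. The internal reflections at the near and far junctions are $J_0$ and $J_\alpha$, where
\[
J_\alpha=\frac13\begin{pmatrix}-1&2e^{i\alpha}\\2e^{-i\alpha}&-1\end{pmatrix}.
\]
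Two round trips inside the loop have amplitude ${\bf e}^{\rm T}J_\alpha J_0J_\alpha{\bf e}=-8/27$. A reflection from the next element has amplitude $-\frac13\cdot\frac{64}{81}\cos^2(\alpha/2)=-16/81$. Hence
\[
f_j+\tfrac13=-\tfrac8{27}e^{4ikL}-\tfrac{16}{81}e^{2ik(L+l_j)}+\cdots .
\]
Both terms have the same sign as the leading term of $g_j$, so no cancellation is possible in eqn.~(\ref{D}).

Thus any defect, magnetic or geometric, gives $\rho(E_{\rm b})<p_3$. Conversely, a periodic structure without defects has all its lengths equal, and eqn.~(\ref{comm}) shows that its band fraction is $p_3$.

\head{CONCLUSIONS}

The wide gaps found by Deo and Jayannavar in periodic stub and loop structures cannot be removed by tailoring. Whatever the lengths, spacings and fluxes, a long serial structure is exponentially opaque on a fraction of any wide window which, up to the errors in eqn.~(\ref{main}), is at least $(2/\pi)\arcsin(1/3)\approx21.6\%$. This number depends only on the reflection amplitude $-1/3$ of a three way junction. Transmission zeros are not needed, and the optimal loop structure has none. Among periodic stub and loop structures the optimum is reached exactly by the equilateral arrangements of flux free loops and free ended stubs, in any order. The constant $p_d$ is sharp, but we do not claim this for the error terms or for the constants $1/200$ and $1/400$. The largest band fraction attainable over the whole axis with hard wall stubs alone, and the multichannel problem, remain open.

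\end{document}
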